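\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\lam}{\lambda'_{123}}
\newcommand{\neu}{\tilde{\chi}}
\newcommand{\mn}{m_{\tilde{\chi}}}
\newcommand{\sel}{\tilde{e}_L}
\newcommand{\usq}{\tilde{u}_L}
\newcommand{\bsq}{\tilde{b}_R}
\newcommand{\BR}{{\cal B}}
\begin{document}

\begin{center}
{\Large\bf\boldmath Bounding $R$-parity-violating neutralino emission
in $B$-decays through quark mixing}
\vskip 20pt
Claude. Autonomous unpublished manuscript
\vskip 30pt
{\bf ABSTRACT}
\end{center}

\begin{quotation}
The coupling $\lam$ lets a light invisible neutralino $\neu$ take the
place of the neutrino in semileptonic $B$-decays. We show that quark
mixing forces the same coupling to appear at tree level in
$B^+\to e^+\neu$ or in $K^+\to\pi^+\nu\bar\nu$. This gives a bound on
$\lam$, for a photino or a bino, which no choice of quark basis can
evade. To cover masses of 2--3 GeV we recast published Belle event
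counts into $\BR(B^+\to e^+\neu)<8\times10^{-5}$. For 2 TeV sfermions
the bound is 9--60 times stronger than the semileptonic one. For a bino
below 1.4 GeV it also improves on the Belle~II and LEP limits from
$b\to s+{\rm invisible}$ by factors of about 2--4. We further show that
a 2 GeV bino can add at most about $2\times10^{-4}$ to the relative
semileptonic rate, for any slepton masses and any squark masses above
1 TeV.
\end{quotation}

\newpage

The lower limit on the mass of the lightest neutralino $\neu$ of the
Minimal Supersymmetric Standard Model (MSSM) rests on a relation between
the gaugino masses. Without that relation $\neu$ may be arbitrarily
light, provided it is mostly a bino \cite{light}\footnote{In the MSSM a
light photino is now in conflict with chargino searches. We keep the
photino alongside the bino because it is the case studied in
ref.~\cite{br}, and because it escapes the best limits on a bino.}.
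A stable bino of a few GeV would be overabundant in the Universe, so one
is led to break $R$-parity, and single neutralinos can then be emitted in
meson decays. Bhattacharyya and Raychaudhuri \cite{br} proposed to look
for a 2--3 GeV photino in $b\to ce\tilde\gamma$. They bounded the
relevant coupling, $\lam$, from the semileptonic branching ratio, which
left room for changes of a few per cent in the decay distributions.
Massive invisible fermions in $b\to c$ transitions are still being
pursued \cite{btoc}. Two-body decays of mesons into a neutralino were
computed in refs.~\cite{twobody}, and Belle has searched for
$B^+\to\ell^+\neu$ up to $\mn=1.8$ GeV, reading the outcome as a limit on
$\lambda'_{\ell13}$ \cite{park}. For $\lam$ itself, attention has moved
to $b\to s\nu\neu$ \cite{recast,wdg,fgms}, where the standard background
is much smaller. In this Letter we show that the two-body decay of the
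$B^+$ bounds $\lam$ as well, and often more strongly. We first fix the
flavour structure of the coupling, then compute the rates, and finally
compare the resulting limits with the existing ones.

\vskip 10pt

Of the $R$-parity-violating terms allowed in the superpotential
\cite{rpar} we keep $\lambda'_{1j3}L_1Q_jD^c_3$. In the basis where the
down-type quarks are mass eigenstates, write
$(\lambda_d,\lambda_s,\lambda_b)=(\lambda'_{113},\lam,\lambda'_{133})$.
Then
\begin{equation}
{\cal W}=\sum_{q=d,s,b}\lambda_q\,\nu_e\,q\,b^c
-\sum_{p=u,c,t}\lambda_p\,e\,p\,b^c,
\qquad \lambda_p=\sum_q V^*_{pq}\lambda_q ,
\label{W}
\end{equation}
where $V$ is the Cabibbo-Kobayashi-Maskawa matrix. The customary
assumption of a single coupling can mean $\lambda_d=\lambda_b=0$ (down
alignment) or $\lambda_u=\lambda_t=0$ (up alignment). We do not have to
choose. We leave $\lambda_d$ and all phases arbitrary and ask only that
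$|\lambda_b|\le|\lambda_s|$; this is what `any orientation' will mean.
We neglect flavour and left-right mixing among the sfermions, and take
the first two generations of squark doublets to be degenerate. As in
ref.~\cite{br}, $\neu$ is assumed to leave the detector.

\vskip 10pt

Our argument runs as follows. By eq.~(\ref{W}), a non-zero $\lambda_s$
does not allow $\lambda_d$ and $\lambda_u$ to vanish together. Agashe
and Graesser \cite{ag} noticed this, and bounded the two alignments by
$K^+\to\pi^+\nu\bar\nu$ and by $D^0$--$\bar D^0$ mixing. The second of
these is only a loop effect. With a light neutralino, however,
$\lambda_u$ induces $B^+\to e^+\neu$ at tree level, without helicity
suppression and with no possible cancellation among the graphs. We
combine this decay with the kaon decay to eliminate the orientation,
borrowing a strategy used for $K$ and $D$ mixing in ref.~\cite{bgnp}.

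\vskip 10pt

Consider first the Standard Model (SM) decay
$b(P)\to c(k_2)+e(k_1)+\bar\nu(k_3)$, and define
\begin{equation}
X_1=(P\cdot k_2)(k_1\cdot k_3),\quad
X_2=(P\cdot k_1)(k_2\cdot k_3),\quad
X_3=(P\cdot k_3)(k_1\cdot k_2).
\end{equation}
The spin-summed squared amplitude is $128G_F^2|V_{cb}|^2X_3$. If the
invisible particle is given a mass, with $x=m_c^2/m_b^2$ and
$y=k_3^2/m_b^2$, this expression integrates to the width
$G_F^2|V_{cb}|^2m_b^5\,I(x,y)/192\pi^3$, where \cite{cpt}
\begin{eqnarray}
I(x,y)&=&\Delta\left[1-7(x+y+x^2+y^2)+x^3+y^3+xy(12-7x-7y)\right]
\nonumber\\
&&+\,24x^2(1-y^2)\ln\frac{1+x-y+\Delta}{2\sqrt x}\nonumber\\
&&+\,24y^2(1-x^2)\ln\frac{1-x+y+\Delta}{2\sqrt y}
\end{eqnarray}
and $\Delta^2=(1-x-y)^2-4xy$. The three $X_i$ have the same phase-space
integral. Indeed, the integral of $k_i^\mu k_j^\nu$ at fixed $q=k_i+k_j$
is a combination of $g^{\mu\nu}$ and $q^\mu q^\nu$, so $k_i$ and $k_j$
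may be interchanged in the integrand. We shall need
$\rho=I(x,\mn^2/m_b^2)/I(x,0)$, which we evaluate with $m_b=5$ GeV and
$m_c=1.6$ GeV, so that $m_b-m_c\simeq m_B-m_D$.

\vskip 10pt

We come to the new interactions, which we write with left-handed
two-component spinors. The part involving the electron is
\begin{equation}
{\cal L}=\sum_p\lambda_p\left[\tilde e\,(p\,b^c)+\tilde p\,(e\,b^c)
+\tilde b^c\,(e\,p)\right]-\sum_f g_f\,\tilde f^*(f\neu)+{\rm h.c.}
\end{equation}
The couplings $(g_e,g_p,g_{b^c})$ are
$\sqrt2\,e\,(-1,\frac23,\frac13)$ for a photino and
$\sqrt2\,g'(-\frac12,\frac16,\frac13)$ for a bino. Exchange of the three
scalars gives, for $p=u,c$,
\begin{eqnarray}
{\cal L}_{\rm eff}&=&\lambda_p\,(a_1O_1-a_2O_2-a_3O_3)+{\rm h.c.},
\label{Leff}\\
O_1&=&(e\neu)(p\,b^c),\quad O_2=(p\neu)(e\,b^c),\quad
O_3=(b^c\neu)(e\,p),\nonumber
\end{eqnarray}
where $a_1=-g_e/m_{\sel}^2$, $a_2=g_p/m_{\usq}^2$ and
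$a_3=g_{b^c}/m_{\bsq}^2$ are all positive. The Fierz identity
$O_1+O_2+O_3=0$ turns the bracket into $S\,O_1+T\,(O_2-O_3)$, a scalar
plus a tensor operator, with
\begin{equation}
S=a_1+\frac{a_2+a_3}{2},\qquad T=\frac{a_3-a_2}{2},\qquad
\mbox{so that}\quad |T|\le S .
\label{ST}
\end{equation}
For a bino, $S$ is the combination found in refs.~\cite{twobody}. From
here on sfermion masses are in TeV and four-fermion coefficients in
TeV$^{-2}$. With $g'=0.357$, $e=0.313$ and a common sfermion mass
$\tilde m$, one has $S=0.379/\tilde m^2$ for a bino and
$0.664/\tilde m^2$ for a photino. Leading-logarithmic QCD running down to
$m_b$ multiplies $S$ by a factor $\eta$ and $T$ by $\eta^{-1/3}$ (see
{\it e.g.} ref.~\cite{fgms}). We use $\eta=1.6$ for TeV sfermions and
$1.4$ for 100 GeV sfermions, and define for every flavour
\begin{equation}
C_q=\eta\,S\,\lambda_q .
\end{equation}

In $b(P)\to c(k_2)+e(k_1)+\neu(k_3)$ the matrix element of $O_i$ has the
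spin-summed square $4X_i$. The Fierz identity then fixes all the
interference terms, and\footnote{The expression of ref.~\cite{br}
corresponds to $a_2=0$ and $a_3=-\kappa^2a_1$, with
$\kappa=m_{\sel}/m_{\bsq}$. For a photino we find $a_3=+\kappa^2a_1/3$,
and we also include $\tilde c_L$ exchange.}
\begin{equation}
\Sigma_{\rm spin}|{\cal M}|^2=4|\lambda_c|^2\left[S^2X_1
+T^2(2X_2+2X_3-X_1)+2ST(X_3-X_2)\right].
\end{equation}
Since the $X_i$ have equal integrals, the rate is proportional to
$S^2+3T^2$. Including the running,
\begin{equation}
\epsilon\equiv\frac{\Gamma(b\to ce\neu)}{\Gamma(b\to ce\bar\nu)}
=\frac{|C_c|^2\rho}{32G_F^2|V_{cb}|^2}
\left(1+3\eta^{-8/3}\,\frac{T^2}{S^2}\right)\le0.254\,|C_c|^2\rho .
\label{eps}
\end{equation}
The last step uses eq.~(\ref{ST}), $\eta=1.6$, and
$32G_F^2|V_{cb}|^2=7.32$ for $|V_{cb}|=0.041$.

Only $O_1$ can annihilate a pseudoscalar meson. The matrix element of its
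quark bilinear has modulus $f_Bm_B^2/[2(\bar m_b+\bar m_u)]$, and the
lepton factor squares to $m_B^2-\mn^2$. Hence \cite{twobody}
\begin{equation}
\BR(B^+\to e^+\neu)=
\frac{\tau_Bf_B^2m_B^5\,|C_u|^2}{64\pi(\bar m_b+\bar m_u)^2}\,
\phi_B^2=0.105\,|C_u|^2\phi_B^2,\qquad
\phi_M=1-\frac{\mn^2}{m_M^2},
\label{two}
\end{equation}
for $f_B=190$ MeV, $\tau_B=1.638$ ps, $m_B=5.279$ GeV and the running
mass $\bar m_b=4.18$ GeV \cite{inputs}. We denote by $c_u$ the upper
limit on $|C_u|$ that follows from a limit on this branching ratio.

Exchange of $\bsq$ also contributes to
$(\bar s\gamma^\mu P_Ld)(\bar\nu_\ell\gamma_\mu P_L\nu_\ell)$, the
operator responsible for $K^+\to\pi^+\nu\bar\nu$ in the SM. Call its
coefficient $A_\ell$. Only $A_e$ is changed, by an amount of modulus
$|\lambda_d\lambda_s|/2m_{\bsq}^2$ \cite{ag}. The branching ratio is
\cite{kaon}
\begin{equation}
\BR_K=\frac{\kappa_+}{3A_0^2}\sum_\ell|A_\ell|^2
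=1.64\times10^{-3}\sum_\ell|A_\ell|^2 ,
\end{equation}
with $\kappa_+=5.17\times10^{-11}$ and
$A_0=\sqrt2G_F\alpha|V_{us}|^5/(\pi\sin^2\theta_W)=1.025\times10^{-4}$.
In the SM the electron neutrino accounts for a fraction $f=0.36$ of the
rate; this exceeds $1/3$ because the charm loop is smaller for $\nu_\tau$
\cite{kaon}. Thus $|A_e^{\rm SM}|^2=(|A_\mu|^2+|A_\tau|^2)f/(1-f)$, and
the Cauchy-Schwarz inequality gives
\begin{equation}
|A_e-A_e^{\rm SM}|^2\le\left(|A_e|+|A_e^{\rm SM}|\right)^2
\le\frac{1}{1-f}\sum_\ell|A_\ell|^2 .
\end{equation}
This holds whatever the phase of the new term and whatever the size of
the SM prediction. NA62 finds
$\BR_K=(9.6^{+1.9}_{-1.8})\times10^{-11}$ \cite{na62}, or
$\BR_K<12.0\times10^{-11}$ at 90\% C.L. Therefore
\begin{equation}
|\lambda_d\lambda_s|\le6.8\times10^{-4}\,m_{\bsq}^2 .
\label{K}
\end{equation}

The orientation can now be eliminated. Put $v=|V_{us}|-|V_{ub}|=0.221$.
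Eq.~(\ref{W}) and $|\lambda_b|\le|\lambda_s|$ imply
$v|\lambda_s|\le|\lambda_u|+|V_{ud}||\lambda_d|$. Multiply this by
$|\lambda_s|/v$ and insert $|C_u|\le c_u$ and eq.~(\ref{K}). The result
is $|\lambda_s|^2\le\ell_B|\lambda_s|+\ell_K^2$, or
\begin{equation}
|\lam|\le\frac{\ell_B}{2}+\sqrt{\frac{\ell_B^2}{4}+\ell_K^2}\;,\qquad
\ell_B=\frac{c_u}{0.221\,\eta S},\qquad \ell_K=0.055\,m_{\bsq}.
\label{main}
\end{equation}
This is our main result. Because $S$ is a sum of positive terms, it has
no blind spot in the sfermion masses. With down alignment the kaon decay
is not needed, and for every spectrum
\begin{equation}
|C_s|\le c_u/|V_{us}|,\qquad |C_c|\le c_u\,|V_{cs}/V_{us}| .
\label{down}
\end{equation}

\vskip 10pt

The numerical consequences are collected in Table~1. Each experimental
input is imposed at its own 90\% C.L. value.

\begin{enumerate}
\item
For a massless $\neu$ we use
$\BR(B^+\to e^+\nu)<9.8\times10^{-7}$ \cite{sato}. For
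$\mn=0.1$--1.4 GeV the limits of ref.~\cite{park} lie between $2.0$ and
$2.8\times10^{-6}$, and they reach $7.1\times10^{-6}$ at 1.8 GeV. The
1 GeV column of the table is therefore valid for the couplings throughout
0.1--1.4 GeV. For a bino with $\tilde m=2$ TeV, eq.~(\ref{main}) gives
\begin{equation}
|\lam|<0.17,\quad0.22,\quad0.32\qquad{\rm for}\qquad
\mn=0,\quad\le1.4,\quad\le1.8~{\rm GeV},
\end{equation}
in any orientation. With down alignment these become 0.09, 0.16 and 0.27.

\item
We know of no limit on $B^+\to e^+\neu$ above 1.8 GeV, but one can be
extracted from Belle's first evidence for $B\to\tau\nu$ \cite{ikado}. In
the channel $\tau\to e\nu\bar\nu$ that analysis counts events with a
reconstructed $B$, one electron and nothing else. The electron is
isotropic in the rest frame of its spinless parent, both there and in our
process, so the two differ only in the electron momentum. The selection
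has no upper cut on this momentum and no cut on the missing mass. It asks
for electron and missing momenta above 0.3 and 0.2 GeV, and identifies
more than 90\% of the electrons above 1.2 GeV. For $\mn\le3.7$ GeV our
electrons are above all three values.

The sample has $449\times10^6$ $B\bar B$ pairs, a tagging efficiency of
0.136\% and a selection efficiency of 4.57\%. The last number includes
$\BR(\tau\to e\nu\bar\nu)=0.178$. A decay into an electron and invisible
particles thus yields $1.57\times10^5$ events per unit branching ratio.
We lower this by 20\%, to $1.25\times10^5$, to allow for the 12\%
normalization error and for the greater radiation from a harder electron.
This allowance is an assumption and does not come from a detector
simulation. It corresponds to an efficiency of 21\% per tagged event,
whereas the dedicated search \cite{park} reached 51\% at 1.8 GeV.

Belle observed 12 events, with $8.6\pm2.3$ expected from sources other
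than $B\to\tau\nu$. The SM rate of $B\to\tau\nu$ adds about 2.4 events.
We omit them, which amounts to lowering the total background by one
standard deviation. The $CL_s$ condition \cite{cls} on the signal $s$,
\begin{equation}
\sum_{n=0}^{12}\frac{(s+8.6)^n}{n!}\,e^{-(s+8.6)}\ge
0.1\sum_{n=0}^{12}\frac{8.6^n}{n!}\,e^{-8.6}=0.090,
\end{equation}
gives $s<9.5$, and so
\begin{equation}
\BR(B^+\to e^+\neu)<8\times10^{-5}\qquad(\mn\le3.7~{\rm GeV}).
\label{new}
\end{equation}
With no background subtraction one would have $s<17.8$, and $c_u$ would
grow by less than 40\%.

\item
The criterion of ref.~\cite{br} is that the new mode fit within the error
of the semileptonic branching ratio $(10.43\pm0.24)\%$. At $1.64\sigma$
this means $\epsilon<0.038$; present tests of $e$--$\mu$ universality in
$b\to c$ decays have a similar precision \cite{fgms}. The corresponding
limit is row (a). Rows (b)--(d) are stronger by factors between 9 and 60.
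We may also return to the benchmark of ref.~\cite{br}, a photino with
$m_{\sel}=m_{\bsq}=100$ GeV. There $\eta S\ge72$ for any $m_{\usq}$, and
eq.~(\ref{main}) gives
\begin{equation}
|\lam|<0.007\qquad(\mn=\mbox{2--3 GeV, any orientation}).
\end{equation}
With down alignment the limit is 0.0020 at 2 GeV and 0.0025 at 3 GeV.
The semileptonic criterion, applied to the same amplitude, gives 0.019
and 0.15.

\item
A bino couples equally to the two members of a doublet, so it is also
emitted in $B_{s,d}\to\nu\neu$. Eq.~(\ref{two}) applies with coefficients
0.149 for the $B_s$ and 0.097 for the $B_d$ (we use $f_{B_s}=230$ MeV,
$\bar m_s=0.08$ GeV and lifetimes of 1.52 ps). The quantity $S$ is
replaced by $S^0$, which contains $m_{\tilde\nu}$ and $m_{\tilde d_L}$.
The MSSM relations $m_{\sel}\ge m_{\tilde\nu}$ and
$m_{\tilde d_L}^2-m_{\usq}^2\le m_W^2$ give $S\le1.007\,S^0$ for squarks
above 1 TeV. From ALEPH events with large missing energy,
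ref.~\cite{lep} obtains invisible branching ratios below
$5.6\times10^{-4}$ for the $B_s$ and $1.4\times10^{-4}$ for the $B_d$.
Both limits come from one event count, to which the two decays add.
Hence
\begin{equation}
266\,\phi_{B_s}^2|C_s|^2+693\,\phi_{B_d}^2|C_d|^2\le(1.007)^2 .
\end{equation}
The second coefficient is the larger one wherever $b\to ce\neu$ is open,
so $(|C_d|^2+|C_s|^2)^{1/2}\le0.062/\phi_{B_s}$. This is row (e). By
eq.~(\ref{W}) and the Cauchy-Schwarz inequality,
$|C_c|\le(1+|V_{cb}|)(|C_d|^2+|C_s|^2)^{1/2}$. These decays are blind to
the tensor operator, but $|T|\le S$ controls it, and eq.~(\ref{eps})
becomes
\begin{equation}
\epsilon\le1.06\times10^{-3}\,\rho/\phi_{B_s}^2 .
\label{ceiling}
\end{equation}
This ceiling, row (g), holds in any orientation, for any slepton masses
and any squark masses above 1 TeV. Eq.~(\ref{down}) gives a second one,
row (f), which covers the photino too.

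\item
Every normalized semileptonic distribution has the form
$(F_{\rm SM}+\epsilon F_{\rm new})/(1+\epsilon)$, where each $F$ has unit
area. The fraction of events in any region of electron energy or of
charm--electron angle therefore changes by at most $\epsilon$. For a bino
the 4\% effect allowed in ref.~\cite{br} shrinks to $2\times10^{-4}$ at
2 GeV and to $5\times10^{-6}$ at 3 GeV.
\end{enumerate}

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{lcccccc}
\hline
$\mn$ (GeV) & 0 & 1.0 & 1.8 & 2.0 & 2.5 & 3.0\\
\hline
$\rho$ & 1 & 0.634 & 0.221 & 0.149 & 0.0366 & 0.0024\\
limit on $10^6\,\BR(B^+\to e^+\neu)$ & 0.98 & 2.8 & 7.1 & 80 & 80 & 80\\
$c_u$ & 0.0031 & 0.0054 & 0.0093 & 0.032 & 0.036 & 0.041\\
\hline
(a) $|C_c|$, semileptonic rate & 0.53 & 0.66 & 1.1 & 1.4 & 2.8 & 11\\
(b) $|C_s|$, down alignment & 0.014 & 0.024 & 0.041 & 0.14 & 0.16 & 0.18\\
(c) $|C_s|$, any orientation, bino
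 & 0.025 & 0.033 & 0.048 & 0.15 & 0.16 & 0.19\\
(d) $|C_s|$, any orientation, photino
 & 0.037 & 0.044 & 0.057 & 0.15 & 0.17 & 0.19\\
(e) $|C_s|$, LEP, bino & 0.062 & 0.064 & 0.070 & 0.072 & 0.079 & 0.090\\
\hline
(f) $10^5\epsilon$, down alignment & 4.4 & 8.6 & 9.1 & 73 & 22 & 1.9\\
(g) $10^5\epsilon$, any orientation, bino
 & 106 & 72 & 30 & 21 & 6.3 & 0.54\\
\hline
\end{tabular}
\caption{Upper limits on the four-fermion coefficients, in TeV$^{-2}$,
and on the relative semileptonic rate $\epsilon$. Row (a) is for $T=0$.
Rows (b) and (f) hold for both gauginos. Rows (c) and (d) follow from
eq.~(\ref{main}) with $\tilde m=2$ TeV, where $|\lam|=6.6\,|C_s|$ for a
bino and $3.8\,|C_s|$ for a photino.}
\end{table}

Strong-interaction effects enter the two kinds of limit differently. The
limits on the couplings do not use the spectator model. They need only
the decay constants, known from the lattice to about 1\%, and the kaon
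form factor contained in $\kappa_+$. Rows (b) and (e) are independent of
$\eta$ as well. The conversion to $\lam$ uses tree-level matching and
leading logarithms, with a single matching scale. The ceilings on
$\epsilon$, on the other hand, are of lowest order in the heavy-quark
expansion, and we expect corrections of some tens of per cent. At 3 GeV
little besides the $D$ and $D^*$ can be produced, so the entries that
involve $\rho$ give only the order of magnitude there.

\vskip 10pt

The invisibility of $\neu$ also calls for a comment. Every operator in
eq.~(\ref{Leff}) contains a $b$-quark, and so do the neutral partners of
these operators. A neutralino lighter than the $B$ therefore cannot decay
through them at lowest order. Its lifetime is set by loops or by other
small couplings, and we treat it as free. A lifetime of $10^{-6}$ s is
ample for Belle \cite{park}. If only a fraction $P_{\rm esc}$ of the
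neutralinos escape, $c_u$ grows by at most $P_{\rm esc}^{-1/2}$.
Moreover, in the $B$ rest frame the neutralino from $B^+\to e^+\neu$ is
faster than any neutralino from $B\to X_ce\neu$. At a $B$-factory our
signal is thus invisible whenever that of ref.~\cite{br} is.

\vskip 10pt

We can now place these limits among the existing ones. For a bino, the
strongest $B$-decay limits we know of come from
$b\to s+{\rm invisible}$. The Belle~II fit \cite{like}, which includes
the acceptance for a scalar operator, corresponds to $|C_s|\lesssim0.06$
at zero mass\footnote{The published 95\% interval is
$|C_{SL}+C_{SR}|<15.4$, in units of
$\sqrt2G_F\alpha|V_{tb}V_{ts}|/\pi=1.6\times10^{-3}$ TeV$^{-2}$. It
refers to three flavours of identical neutrinos, which accounts for a
further factor $\sqrt6$.}, and LEP gives row (e). Refs.~\cite{wdg,fgms}
use total rates with the SM acceptance, a procedure that
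ref.~\cite{fgms} regards as indicative. The width quoted in
ref.~\cite{wdg}, read with $\eta=1$, amounts to
\begin{equation}
\BR(B^+\to K^+\nu\neu)\simeq0.020\,|C_s|^2\qquad(\mn=0).
\label{BK}
\end{equation}
The limit $\BR(B^0\to K^0+{\rm invisible})<2.6\times10^{-5}$ used in
ref.~\cite{fgms} then means $|C_s|\lesssim0.035$, and it weakens as the
mass grows. Up to 1.4 GeV, rows (b) and (c) lie below all three of these
limits. Row (b) is the one to compare with ref.~\cite{fgms}, which adopts
down alignment. That paper also observed that $b\to c$ decays are less
constraining than $b\to s$ decays for a gauge-singlet fermion;
eq.~(\ref{ceiling}) turns the observation into a ceiling for arbitrary
spectra. For a photino, the limits on the scalar $b\to s$ operator can be
evaded altogether. The sneutrino does not couple, and the two squark
contributions to $S^0$ cancel at equal masses. Eqs.~(\ref{main}) and
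(\ref{down}) remain in force.

Our method does not win everywhere. For a bino above 1.8 GeV the best
entry is row (e). It sharpens the treatment of ref.~\cite{recast}, which
relied on the error of the $B_s$ width, but it is a direct application of
ref.~\cite{lep}. Near up alignment, eq.~(\ref{main}) reduces to an update
of ref.~\cite{ag}, and it weakens when $\bsq$ is very heavy. There are
also bounds which do not involve the neutralino. Charged-current
universality gives $|\lam|<0.43\,m_{\bsq}$ \cite{wdg}. The $D$-mixing box
\cite{ag} has the coefficient
$|\lambda_u\lambda_c|^2/(64\pi^2\tilde m^2)$. Letting it saturate the
measured mass difference, at about $2.5\times10^{-7}$, we estimate
$|\lam|\lesssim0.24\sqrt{\tilde m}$ for down alignment. This overtakes
our limits beyond $\tilde m\simeq3$ TeV if $\mn\le1.4$ GeV, and beyond
$\tilde m\simeq1.3$--1.6 TeV if $\mn=2$--3 GeV. We have not considered
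resonant sfermion production at the LHC.

\vskip 10pt

The argument carries over to $\lambda'_{223}$, for which eq.~(\ref{K}) is
unchanged. For a massless neutralino,
$\BR(B^+\to\mu^+\nu)<6.7\times10^{-7}$ \cite{munu} gives $c_u=0.0025$.
The muon limits of ref.~\cite{park} give $c_u\le0.0068$ up to 1.3 GeV.
For a bino with $\tilde m=2$ TeV this means $|\lambda'_{223}|<0.16$ and
$0.25$ respectively, in any orientation. For $\lambda'_{323}$ the $\tau$
decay removes the monochromatic lepton, but row (e) still applies.
Eq.~(\ref{down}) also holds for a sterile neutrino coupled through the
same gauge-invariant scalar operator.

\vskip 10pt

These results bear on the Belle~II excess in $B^+\to K^+\nu\bar\nu$
\cite{belle2}, which amounts to $(1.7\pm0.7)\times10^{-5}$. It has been
attributed to a massless bino with $\lambda'_{i23}$ \cite{wdg} and to the
equivalent sterile-neutrino operator \cite{fgms}, with any lepton
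flavour. With down alignment, eqs.~(\ref{down}) and (\ref{BK}) limit the
contribution of a massless fermion to $3.7\times10^{-6}$ for $i=1$ and
$2.5\times10^{-6}$ for $i=2$. With up alignment the kaon decay limits it
to $6\times10^{-6}$ once $\tilde m\ge2$ TeV. Neither case comes near the
central value. A tuned orientation can give $1.3\times10^{-5}$ at 2 TeV,
and our two-body argument says nothing about $i=3$ or about
$\lambda'_{i32}$.

\vskip 10pt

In conclusion, quark mixing makes the leptonic $B$-decay a much more
sensitive probe of $\lam$ than the semileptonic one, and the kaon decay
covers the orientation in which the leptonic decay is absent. The weakest
input is eq.~(\ref{new}), which makes no use of the electron being
monochromatic. The data needed to improve it exist: the momentum interval
1.8--2.25 GeV, used in ref.~\cite{park} only as a sideband, corresponds
to $\mn=2.0$--3.0 GeV. With down alignment, a search for a line there
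would supersede the LEP limit on a bino as soon as it reached a branching
ratio of $2\times10^{-5}$.

\newpage

\end{document}
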